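# The exact smoothness of spectral submanifolds with resonances and mixed modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a hyperbolic spectral subspace at an equilibrium of a vector field. It may contain both stable and unstable modes. We determine the exact smoothness threshold $s_E$ for invariant manifolds tangent to $E$. For $1<s<s_E$, every sufficiently smooth nonlinearity admits a $C^s$ manifold. For $s>s_E$, some polynomial nonlinearity admits none. We assume no nonresonance, no semisimplicity, and nothing about the spectrum outside $E$. The same method gives the exact threshold for linearizing a resonant hyperbolic equilibrium in any dimension.

## 1. Introduction

### 1.1 Setting

Consider a vector field
$$X(z)=Lz+f(z),\qquad f(0)=0,\quad Df(0)=0,$$
on a finite-dimensional real space $Z=E\oplus Y$, where $E\ne0$ and $Y$ are $L$-invariant. Put $A=L|_E$ and $B=L|_Y$. Our only standing assumption is that **$A$ has no eigenvalue on the imaginary axis**.

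For non-integer $s$, $C^s$ denotes the Hölder class. We write $\partial_Vu=Du\cdot V$. A *$C^s$ spectral submanifold* (SSM) over $E$ is the graph of a $C^s$ germ $h:E\to Y$, with $h(0)=0$ and $Dh(0)=0$, to which $X$ is tangent.

Let $\lambda_1,\dots,\lambda_d$ be the distinct eigenvalues of $A$ with nonnegative imaginary part, and put $\alpha_i=\operatorname{Re}\lambda_i\neq0$. Let $E=\bigoplus E_i$ be the splitting into real generalized eigenspaces. Write $A_i=A|_{E_i}$ and $x=(x_1,\dots,x_d)$.

For $n\in\mathbb N^d$, let $\mathcal P_n$ be the space of real polynomials on $E$ that are homogeneous of degree $n_i$ in each $x_i$. The spectrum of $\partial_A$ on $\mathcal P_n$ is
$$\Lambda(n)=\Big\{\sum_i(p_i\lambda_i+q_i\bar\lambda_i):\ p,q\in\mathbb N^d,\ p+q=n\Big\}.$$
A multi-index with $|n|_1\ge2$ is an *external resonance* if $\Lambda(n)$ meets the spectrum of $B$. It is an *internal resonance* if $\Lambda(n)$ meets the spectrum of $A$.

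### 1.2 Previous results

Haller, Kaszás, Liu and Axås [1, Theorem 1] obtain mixed-mode SSMs from Sternberg's linearization theorem [2]. They require $f\in C^\infty$, and they require all of $L$ to be hyperbolic, semisimple and nonresonant at every order. They allow finite smoothness only at sinks and sources. When $E$ is purely stable or purely unstable, it is enough to exclude external resonances [4, 5]. External resonances can obstruct smoothness [6].

In the presence of resonances, the classical quantity is
$$\sigma_0(n)=\max_J\frac{\sum_{i\in J}n_i|\alpha_i|}{\max_{i\in J}|\alpha_i|},$$
where $J$ ranges over the nonempty subsets of $\operatorname{supp}n$ on which $\alpha_i$ has constant sign.

* Kogelbauer and de la Llave [7, Corollary 1.2 and the appendix on flows] treat analytic systems with semisimple linear part and stable $E$. They obtain $C^s$ SSMs for $s<\min\sigma_0(n)$, the minimum being over both internal and external resonances. They present this as a lower bound only. They leave aside mixed spectra, Jordan blocks and nonlinear reduced dynamics.
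* For linearization, Samovol's sufficient condition for removing a resonant monomial by a $C^k$ change of variables is $\sigma_0(n)>k$ (see [8, 12]). Bronstein and Kopanskii [12] give weaker sufficient conditions. Samovol also found criteria in the plane [9] and for $k=1$ [10], and further obstructions [11].

I have not been able to consult [8–12] directly, and no proof below relies on them. I know of no earlier matching upper and lower bounds in general dimension and smoothness, for either problem.

### 1.3 The exponent

For $b\in\mathbb R^d$, let $|b|=\max|b_i|$, and let $b^+$ be the componentwise positive part. For fixed $n\ne0$, define the open cone
$$\Omega_s=\{b\in\mathbb R^d:\ \langle n,b^+\rangle>s\,|b^+|\}.$$
A *chain* is a finite polygonal path in $\mathbb R^d$, possibly a single point, whose edges are of two kinds:

* a *flow edge* is parallel to $\alpha=(\alpha_1,\dots,\alpha_d)$;
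* a *reset of $i$* is parallel to $e_i$ and contained in $\{b_i\le0\}$.

Edges may be traversed in either direction. A chain is *expanding* if it leads from a point $b$ to $cb$ with $c>1$. Define
$$\sigma(n)=\sup\{s>0:\ \Omega_s\text{ contains an expanding chain}\}.$$

As motivation, think of $b$ as the box $\{|x_i|\le e^{-b_i^+}\}$. The linear flow moves $b$ parallel to $\alpha$. Once a side of the box covers the whole neighbourhood, its length no longer matters and can be reset. A monomial in $\mathcal P_n$, cut off to the box, has $C^s$ norm about $\exp(s|b^+|-\langle n,b^+\rangle)$.

### 1.4 Results

Put
$$s_E=\inf\{\sigma(n):\ n\text{ is an external resonance}\},\qquad\inf\emptyset=\infty .$$

**Theorem 1 (exact smoothness of SSMs).**

(a) If $1<s<s_E$, there is an integer $r=r(L,E,s)$ such that every $f\in C^r$ admits a $C^s$ SSM over $E$.

(b) If there is no external resonance, every $f\in C^\infty$ admits a $C^\infty$ SSM over $E$.

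(c) For every external resonance $n$, some $f\in\mathcal P_n\otimes Y$ admits no $C^s$ SSM over $E$ for any $s>\sigma(n)$. Hence $s_E$ cannot be increased in (a).

**Theorem 2 (exact smoothness of linearization).** Let $E=Z$, and let $s_L$ be the infimum of $\sigma(n)$ over all internal resonances. If $1<s<s_L$, then $X$ is locally $C^s$-conjugate to $L$ for every $f\in C^r$, where $r=r(L,s)$. If $s>s_L$, this fails for some polynomial $f$.

The finite-smoothness existence statements follow from a result that also identifies the reduced dynamics.

**Theorem 3.** Let $1<s<s_E$ and $f\in C^r$, where $r=r(L,E,s)$. There are a $C^s$ germ $K:E\to Z$ with $K(x)=x+o(|x|)$, and a polynomial field
$$R(x)=Ax+\sum_n R_n(x),\qquad R_n\in\mathcal P_n\otimes E,$$
such that $\partial_RK=X\circ K$. The sum runs only over internal resonances with $\sigma(n)\le s$.

The exponent can be computed.

**Proposition 4.**

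(a) Indices with $n_i=0$ do not affect $\sigma(n)$, and $\max n_i\le\sigma_0(n)\le\sigma(n)\le|n|_1$.

(b) If $\alpha_i$ has constant sign on $\operatorname{supp}n$, or if $\operatorname{supp}n$ has two elements, then $\sigma(n)=\sigma_0(n)$.

(c) Suppose $\operatorname{supp}n$ has three elements and both signs occur. Put $\rho(b)=\langle n,b\rangle/|b|$. Then
$$\sigma(n)=\max\Big\{\sigma_0(n),\ \sup_{[p,q]}\min(\rho(p),\rho(q))\Big\},$$
where $[p,q]\not\ni0$ ranges over the intersections of $[0,\infty)^3$ with lines parallel to $\alpha$.

(d) In general, a finite recursion over subsets of indices decides whether $\sigma(n)>s$, and $\sigma(n)$ is a semialgebraic function of $\alpha$.

For example, over a two-dimensional saddle plane, $s_E$ is the least value of $\max(n_1,n_2)$ over the external resonances. In three dimensions $\sigma/\sigma_0$ can be arbitrarily close to $2$ (Section 6).

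**What is new.** The main new results are the exponent $\sigma$ and the matching bounds in Theorems 1(a), 1(c) and 2. Even for stable $E$, they improve the bound of [7] for flows: internal resonances drop out of the minimum, analyticity and semisimplicity are removed, and the resulting threshold is proved optimal. When all of $L$ is hyperbolic, Theorem 1(b) also follows from the Sternberg–Chen theorem [3].

I do not decide the endpoint $s=s_E$ or optimize $r$. The manifold in Theorem 1(a) may depend on $s$. Uniqueness is false for mixed modes (Section 6).

**Borrowed ideas.** The equation $\partial_RK=X\circ K$ is that of the parameterization method [5]. Resolving resonances by logarithmic time variables is classical; see [7, 12]. So is adjoining resonant monomials as new variables, which goes back to Dulac. Lemma 8 is a version of Sternberg's removal of flat terms.

## 2. Chains

Put $Q=[0,\infty)^d$. For $I\subset\{1,\dots,d\}$, put
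$$Q_I=\{b\in Q:b_i=0\text{ for }i\notin I\},\qquad \alpha_I=\sum_{i\in I}\alpha_ie_i,\qquad \Pi_I=\mathbb R\alpha+\operatorname{span}\{e_i:i\in I\}.$$
A chain *touches* $i$ if it contains a point with $b_i\le0$. In this section $C$ depends only on $\alpha$. We use two elementary constructions.

**(C1)** Suppose $a,a'$ differ only in coordinate $i$, and $a_i,a_i'\le\delta$ with $\delta\ge0$. Then a chain joins them within distance $C\delta$ of $[a,a']$: move by $-\delta\alpha/\alpha_i$, reset $i$, and move back. In particular, any two points of $\mathbb R^d$ are joined by a chain.

**(C2)** Suppose $a,a'\in Q_I$ and $a'-a\in\mathbb R\alpha_I$. Then they are joined by a chain along which $b^+\in[a,a']$: reset the coordinates outside $I$ to very negative values, flow, and reset them to $0$.

**Lemma 5.** Let the chain $\gamma$ touch every index in $I$, where $I$ may be empty. Let $p,q\in\gamma$ and $w'-w\in\Pi_I$. Then $p+w$ and $q+w'$ are joined by a chain within distance $C(|w|+|w'|)$ of $\gamma$. This chain resets only indices that lie in $I$ or are reset by $\gamma$.

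*Proof.* If $w=w'$, translate $\gamma$ by $w$ and repair its resets with (C1).

In general, write $w'-w=t\alpha+\sum_{i\in I}c_ie_i$ with $|t|,|c_i|\le C|w'-w|$. Change the translation vector one term at a time. Adding $t\alpha$ is a flow edge. To add $c_ie_i$, travel along the current translate to the translate of a point where $\gamma$ touches $i$, and apply (C1) there. Finally, travel along the last translate to $q+w'$. ∎

**Lemma 6 (closing lemma).** Suppose chains in $\Omega_s$ join one fixed point to points with $|b^+|$ arbitrarily large. Then $\sigma(n)\ge s$.

*Proof.* Fix $0<s'<s$ and a large number $m$. After scaling, take a chain in $\Omega_s$ that starts at $|b^+|=1$ and ends at $|b^+|=m^{d+1}$.

For $0\le j\le d+1$, let $\gamma_j$ be its part after the last time that $|b^+|=m^j$. Then $|b^+|\ge m^j$ on $\gamma_j$. The sets of indices touched by these $d+2$ chains decrease with $j$. So for some $j$, the chains $\gamma_j$ and $\gamma_{j+1}$ touch the same set $I$.

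Let $v$ and $u$ be the positive parts of the starting points of $\gamma_j$ and $\gamma_{j+1}$. Every edge of $\gamma_j$ is parallel to $\Pi_I$, and $a-a^+\in\Pi_I$ for every $a\in\gamma_j$. Hence $p=u-v\in\Pi_I$. Also $|p|\le m^{j+1}$.

Prepend resets to $\gamma_{j+1}$ so that it starts at $u$. Apply Lemma 5 at $u$, with $w=-v$ and $w'=-v+p/m$. This gives a chain from $p$ to $(1+1/m)p$ within distance $3Cm^j$ of $\gamma_{j+1}$. Its points $y$ satisfy
$$\langle n,y^+\rangle-s'|y^+|\ge(s-s')m^{j+1}-3C(|n|_1+s')m^j>0$$
if $m$ was chosen large enough. Thus $\sigma(n)\ge s'$. ∎

**Proof of Proposition 4.**

(a) Deleting the coordinates with $n_i=0$ sends an expanding chain in $\Omega_s$ to another such chain. Conversely, these coordinates can be kept very negative and reset at the end. If $\alpha$ has constant sign on $J$, (C2) joins $b=\sum_{i\in J}|\alpha_i|e_i$ to $2b$, so $\sigma\ge\sigma_0$. The other inequalities are immediate.

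For the remaining parts we use the following criterion.

> $(*)$ $\sigma(n)>s$ if and only if, for some $I$, there is a chain in $\Omega_s\cap\Pi_I$ touching every index in $I$. One may take $I$ to be exactly the set touched.

Indeed, if a chain from $b$ to $cb$ touches exactly $I$, then $(c-1)b\in\Pi_I$, so the chain lies in $\Pi_I$. Conversely, apply Lemma 5 at a point $b$ of the chain, with $w=0$ and $w'=\varepsilon b$. For small $\varepsilon$ this gives an expanding chain in $\Omega_s$. By compactness it lies in some $\Omega_{s'}$ with $s'>s$.

We also need an observation. *If a chain touches every index of a set $S$ on which $\alpha$ has constant sign, then at some point $b_i\le0$ for all $i\in S$.* Otherwise $\max_{i\in S}b_i/|\alpha_i|$ stays positive. Flow edges shift all these quotients equally, and resets change only nonpositive ones. So an index attaining the maximum at the start attains it throughout, and is never touched.

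Now delete the indices outside $\operatorname{supp}n$. Call $b$ *pure* if $b^+$ is a nonzero multiple of some $\alpha_J$. If $\Omega_s$ contains a pure point, then $\sigma_0(n)>s$. For $s<\sigma(n)$, take a chain as in $(*)$ touching exactly $I$. The coordinates outside $I$ are positive and proportional to those of $\alpha$. In particular, $\alpha$ has constant sign outside $I$.

(b) If all signs agree, the observation with $S=I$ gives a pure point. If there are two indices of opposite sign, then $I\neq\emptyset$ and any touching point is pure.

(c) Say $\alpha_1$ and $\alpha_2$ have the same sign. A chord $[p,q]$ touches $3$ and one of $1,2$, so $\Pi_I=\mathbb R^3$ for it. Since $\Omega_s\cap Q$ is convex, $(*)$ gives the inequality "$\ge$".

For the converse, consider the chain above. It contains a pure point if $I\supset\{1,2\}$ or $I=\{3\}$. Otherwise we may assume $I=\{2,3\}$. If $b_2,b_3\le0$ at one point, that point is pure. If not, some subpath from $\{b_2\le0\}$ to $\{b_3\le0\}$ lies in the open octant apart from its ends. It contains no reset, so its ends are the ends of a chord. This gives "$\le$".

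(d) Call a chain in $\Omega_s$ an *$I$-chain* if it resets only indices in $I$. Let $\Omega^I$ be the set of starting points of $I$-chains that touch all of $I$. Thus $\Omega^\emptyset=\Omega_s$.

For $b\in\Omega^I$, the points reachable from $b$ by $I$-chains form a connected subset of $\Omega^I$. By Lemma 5 this subset is open in $b+\Pi_I$. Such subsets partition $\Omega^I\cap(b+\Pi_I)$, so they are its connected components. Stopping a chain as soon as it has touched all of $I$ gives the recursion:

> For $I\neq\emptyset$, $b\in\Omega^I$ if and only if, for some $i\in I$, we have $b\in\Omega^{I\setminus i}$ and the component of $b$ in $\Omega^{I\setminus i}\cap(b+\Pi_{I\setminus i})$ meets $\{b_i\le0\}$.

By $(*)$, $\sigma(n)>s$ if and only if some $\Omega^I$ meets $\Pi_I$. In a semialgebraic family of sets, lying in the same component of a fibre is a semialgebraic relation, by Hardt's triviality theorem [13, §9.3]. So all these conditions are semialgebraic in $(\alpha,s,b)$. ∎

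## 3. Time functions

Let $S$ be the semisimple part of $A$. Choose complex linear coordinates on $E$ that diagonalize $S$ and are permuted by conjugation. "Monomial" refers to these coordinates.

The *weight* of a monomial is its eigenvalue under $\partial_S$. Its *type* is the multiset of the weights of its linear factors. A real polynomial field $R=Ax+O(|x|^2)$ is *normal* if it commutes with the field $Sx$. In that case $\partial_R$ preserves weights.

Let $\mathcal I_i$ be the ideal of complex polynomials generated by the monomials of weight $\lambda_i$ or $\bar\lambda_i$. Put $\mathcal I^n=\prod_i\mathcal I_i^{n_i}$. This monomial ideal contains $\mathcal P_n$. It is stable under conjugation, and under differentiation along polynomial fields commuting with $S$. Whether a monomial lies in $\mathcal I^n$ depends only on its type.

**Lemma 7.** Let $R$ be normal, let $s>1$ be a non-integer, and let $\mathcal N$ be a finite set of multi-indices with $\sigma(n)>s$. There are a ball $O$ about $0$ and smooth real functions $\tau_n$, $n\in\mathcal N$, on
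$$O^*=\{x\in O:x_i\ne0\text{ for all }i\},$$
with the following properties.

1. $\partial_R\tau_n=1$.
2. Let $n^1,\dots,n^m\in\mathcal N$, with $m\ge1$ and repetitions allowed, and let $p\in\bigcap_j\mathcal I^{n^j}$. Then $p\,\tau_{n^1}\cdots\tau_{n^m}$ extends to a $C^s$ function on $O$ with zero 1-jet at $0$.

*Proof.* Put $k=\lceil s\rceil$. Choose $s_1>s$ smaller than every $\sigma(n)$, $n\in\mathcal N$. Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)s_1>(1+\varepsilon)s$.

*Step 1: an almost linear extension of $R$.* Let $U(x)$ list the nonconstant monomials of weight $0$ and degree at most $D$. Let $W_i(x)$ list the monomials of weight $\lambda_i$ and degree at most $D$.

Every set of exponent vectors has finitely many minimal elements (Dickson's lemma). So, for large $D$:

* each monomial of weight $0$ and degree greater than $D$ is a product of at least two entries of $U$;
* each monomial of weight $\lambda_i$ and degree greater than $D$ is an entry of $W_i$ times a nonempty product of entries of $U$.

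Hence the entries of $W_i$ and $\overline{W_i}$ generate $\mathcal I_i$, and
$$\partial_RU=\Gamma_0(U),\qquad\partial_RW_i=(\lambda_i+\Gamma_i(U))W_i,\tag{1}$$
with polynomial $\Gamma_0,\Gamma_i$ and $\Gamma_0(0)=0$. The matrices $D\Gamma_0(0)$ and $\Gamma_i(0)$ represent $\partial_R-\partial_S$ modulo terms of degree greater than $D$. They are nilpotent, because $A-S$ is nilpotent and the nonlinear terms of $R$ raise the degree.

Regard (1) as an ODE in independent variables $U,W_i$. Choose norms in which these nilpotent matrices are small. Then cut off $\Gamma_0(U)-D\Gamma_0(0)U$ and $\Gamma_i(U)-\Gamma_i(0)$ outside a small neighbourhood of $U=0$. In this way $\|D\Gamma_0\|$ and $\|\Gamma_i\|$ become as small as we wish everywhere, and all higher derivatives are bounded.

The time-$(t/\alpha_i)$ map of the modified ODE sends $W_i$ to $\Theta_i(t,U)W_i$, for an invertible matrix $\Theta_i$. Gronwall's inequality, applied successively to the variational equations, gives
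$$\|D_U^l\Theta_i(t,U)\|\le Ce^{t+\varepsilon|t|}\quad(0\le l\le k),\qquad\|\Theta_i(t,U)^{-1}\|\le Ce^{-t+\varepsilon|t|}.\tag{2}$$

*Step 2: cutoffs.* Let $\varphi_i$ be a smooth real function with compact support, equal to $1$ near $0$. For $b\in\mathbb R^d$, put
$$H_b(x)=\prod_i\varphi_i\big(\Theta_i(b_i,U(x))\,W_i(x)\big).$$
Take $O$ so small that the modification of (1) is not seen on $O$. By (2), we may also assume that the $i$-th factor equals $1$ on $O$ whenever $b_i\le0$. The group property of the flow then gives, on $O$,
$$H_0=1,\qquad H_b=H_{b^+},\qquad\partial_RH_b=\sum_i\alpha_i\frac{\partial H_b}{\partial b_i}.\tag{3}$$
Moreover,
$$|W_i(x)|\le Ce^{-(1-\varepsilon)b_i^+}\quad\text{on the support of }H_b.\tag{4}$$

*Step 3: the functions $\tau_n$.* Take an expanding chain for $n$ in $\Omega_{s_1}$, from $b^0$ to $cb^0$. Concatenate its dilates by $1,c,c^2,\dots$, and precede them by any chain from $0$ to $b^0$. Call the resulting path $\gamma_n$.

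Define a signed measure $d\theta$ on $\gamma_n$ by $db=\alpha\,d\theta$ on flow edges and $d\theta=0$ on resets. On the $j$-th dilate, $|b^+|$ is at least a constant times $c^j$, and $|d\theta|$ has mass $O(c^j)$. Therefore
$$\langle n,b^+\rangle\ge s_1|b^+|-C\ \text{ on }\gamma_n,\qquad\int_{\gamma_n}e^{-\delta|b^+|}\,|d\theta|<\infty\ \text{ for all }\delta>0.\tag{5}$$
Set
$$\tau_n(x)=-\int_{\gamma_n}H_b(x)\,d\theta .$$
No $W_i$ vanishes on $O^*$. So by (4), on each compact subset of $O^*$ only finitely many edges contribute, and $\tau_n$ is smooth. By (3), $H_b$ is constant along resets, and
$$\partial_R\tau_n=-\int_{\gamma_n}d_bH_b=H_0=1 .$$

*Step 4: regularity.* Let $b^j$ be the positive part of a point of $\gamma_{n^j}$, for $1\le j\le m$. Relabel so that $\beta=|b^1|$ is the largest of the $|b^j|$. By (2), the derivatives of order $l\le k$ of $\prod_jH_{b^j}$ are $O(e^{l(1+\varepsilon)\beta})$.

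The polynomial $p$ is a sum of polynomial multiples of products that contain, for each $i$, exactly $n^1_i$ entries of $W_i$ or $\overline{W_i}$. These entries obey (4) with $b=b^1$. Their derivatives are bounded, so differentiating one of them loses at most a factor $e^\beta$. Thus, for integers $0\le l\le k$,
$$\Big\|p\prod_jH_{b^j}\Big\|_{C^l(O)}\le C\exp\big(-(1-\varepsilon)\langle n^1,b^1\rangle+l(1+\varepsilon)\beta\big).$$
Interpolation gives the same bound for $l=s$. By (5) and the choice of $\varepsilon$, that bound is at most $C\prod_je^{-\delta|b^j|}$ for some $\delta>0$.

So the $m$-fold integral representing $p\,\tau_{n^1}\cdots\tau_{n^m}$ converges in $C^s(O)$. Its integrand has zero 1-jet at $0$, because $|n^1|_1\ge\sigma(n^1)>1$ forces $p=O(|x|^2)$. ∎

## 4. Existence

Write $x=(x^-,x^+)\in E^-\oplus E^+$ for the stable and unstable components. A normal field is tangent to both $E^-$ and $E^+$. Indeed, a monomial whose weight has negative (positive) real part contains a stable (unstable) coordinate.

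**Lemma 8.** Let $s>1$ be a non-integer and $k=\lceil s\rceil$. There is an integer $M=M(L,E,s)$ with the following property.

Let $f\in C^{k+1}$. Let $R=Ax+O(|x|^2)$ be smooth and tangent to $E^\pm$. Let $K_0\in C^s$ satisfy $K_0(0)=0$ and
$$\partial_RK_0-X\circ K_0=e^-+e^+,$$
where $e^\pm$ is a finite sum of $C^s$ functions multiplied by homogeneous polynomials of degree $M$ in $x^\pm$. Then $\partial_RK=X\circ K$ has a local $C^s$ solution with the same 1-jet at $0$ as $K_0$.

If $f,K_0,e^\pm$ are $C^\infty$ and $e^\pm$ is flat on $\{x^\pm=0\}$, then $K$ can be taken $C^\infty$.

*Proof.* Replace $K_0,e^\pm,R$ by $K_0(\delta x)$, $e^\pm(\delta x)$, $R(\delta x)/\delta$. Multiply $K_0$, $e^\pm$ and $R-A$ by a fixed compactly supported cutoff equal to $1$ on the unit ball. The equation still holds on that ball. As $\delta\to0$, we have $K_0\to0$ in $C^s$ and $R-A\to0$ in $C^k$.

In an adapted norm, the flow $\phi_t$ of $R$ satisfies $|\phi_t(x)^-|\le e^{-\kappa t}|x^-|$ for $t\ge0$, where $\kappa>0$ depends only on $A$. Its derivatives of orders $1,\dots,k$ grow at most exponentially. So, on the slabs $\Sigma_t=\{|x^-|\le e^{-\kappa t}\}$,
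$$\|e^{-t'L}\,v\circ\phi_{t'}\|_{C^s(\Sigma_t)}\le Ce^{at'}\|v\|_{C^s(\Sigma_{t+t'})}\qquad(t,t'\ge0).$$
For small $\delta$, the constants $a>0$ and $C$ depend only on $L,E,s$.

Fix $\eta>a$, and use the Banach space with norm
$$\|v\|=\sup_{t\ge0}e^{\eta t}\|v\|_{C^s(\Sigma_t)} .$$
On it, the operator
$$\mathcal Gv=-\int_0^\infty e^{-tL}\,v\circ\phi_t\,dt$$
has norm at most $C/(\eta-a)$ and satisfies $(\partial_R-L)\mathcal Gv=v$. Choose $M\ge k+\eta/\kappa$. Then $\|e^-\|=O(\delta^M)$.

Consider the equation
$$u=\mathcal G\big(f(K_0+u)-f(K_0)-e^-\big).\tag{6}$$
Since $Df(0)=0$, we have $\|Df\circ v\|_{C^s}\le C\|v\|_{C^s}$ for small $v$. By the mean value formula and the product inequality in $C^s$, the right side of (6) is a contraction of a small ball when $\delta$ is small.

The fixed point $u$ has zero 1-jet on $\{x^-=0\}$. The map $K_1=K_0+u$ satisfies $\partial_RK_1-X\circ K_1=e^+$ near $0$. Now repeat the argument for $-R$ and $-X$, with $M$ large enough for both steps. This removes $e^+$. Undoing the rescalings gives $K$.

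For the $C^\infty$ statement it suffices to show that $u$ is smooth. Keep $\delta$ fixed, take a non-integer $s'>s$, and use the norm
$$\|v\|'=\sup_{t\ge t_0}e^{\eta't}\|v\|_{C^{s'}(\Sigma_t)},\qquad\eta'\ge\eta .$$
On a fixed small ball for this norm, $v\mapsto f(K_0+v)-f(K_0)$ has a Lipschitz constant independent of $\eta'$ and $t_0$. First take $\eta'$ so large that (6) is contracting. Then take $t_0$ so large that $\|e^-\|'$ is small, which flatness allows.

This gives a $C^{s'}$ solution on $\Sigma_{t_0}$. It equals $u$ there, by uniqueness for the original contraction restricted to that forward invariant slab. Along orbits of $R$, $u$ solves an ODE with smooth coefficients, and $\phi_{t_0}(\Sigma_0)\subset\Sigma_{t_0}$. Smooth dependence on initial data gives $u\in C^{s'}$ in the interior of $\Sigma_0$. ∎

**Proof of Theorem 3.** By Proposition 4(a), only finitely many $n$ have $\sigma(n)$ below a given bound. So we may increase $s$ slightly to a non-integer without changing the set $\{n:\sigma(n)\le s\}$. Put $k=\lceil s\rceil$ and
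$$\mathcal N=\{n\neq0:\ \sigma(n)>s,\ \max n_i\le k\}.$$
Every $n$ with $\sigma(n)>s$ dominates a member of $\mathcal N$, namely $n$ itself or some $ke_i$. Hence
$$\sigma(n)>s\ \Longrightarrow\ \mathcal P_n\subset\mathcal I^{n'}\text{ for some }n'\in\mathcal N.\tag{7}$$

*The formal solution.* Introduce indeterminates $T_n$, $n\in\mathcal N$, and put $\partial_T=\sum_n\partial/\partial T_n$. Let $\mathcal A$ be the complex span of the expressions
$$p\,T_{n^1}\cdots T_{n^m},\qquad m\ge0,\quad p\text{ a monomial in }\textstyle\bigcap_j\mathcal I^{n^j},\tag{8}$$
where $p$ is an arbitrary monomial if $m=0$. This is an algebra, graded by the degree in $x$. It is stable under conjugation, under $\partial_T$, and under polynomial fields commuting with $S$.

We seek $P=x+P^{(2)}+\cdots$ with $P^{(j)}\in\mathcal A\otimes Z$, and $R=Ax+R^{(2)}+\cdots$ commuting with $S$, such that
$$(\partial_T+\partial_R)P=X(P)$$
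through degree $N$. In degree $j$ the equation reads
$$\mathcal HP^{(j)}+R^{(j)}=\text{a known element of }\mathcal A\otimes Z,\qquad\mathcal H=\partial_T+\partial_A-L .$$

Split the degree-$j$ part of $\mathcal A\otimes Z$ into blocks as follows. Fix a type of monomial, of weight $\nu$, and a complex generalized eigenspace $Z'$ of $A$ or of $B$, with eigenvalue $\mu$. The block consists of all polynomials in those $T_n$ for which $\mathcal I^n$ contains this type. Their coefficients are $Z'$-valued combinations of monomials of this type.

Each block is $\mathcal H$-invariant. On it,
$$\mathcal H=(\nu-\mu)+\partial_T+\mathcal J,$$
where $\mathcal J$ is nilpotent and acts only on the coefficients. There are three cases.

* If $\nu\ne\mu$, then $\mathcal H$ is invertible, because $\partial_T+\mathcal J$ is locally nilpotent.
* If $\nu=\mu$ and some $T_n$ is available, then $\mathcal H=e^{-T_n\mathcal J}\partial_Te^{T_n\mathcal J}$, which is surjective.
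* If $\nu=\mu$ and no $T_n$ is available, then by (7) the multidegree $n$ of the type has $\sigma(n)\le s$. So $n$ is not an external resonance, and $Z'\subset E\otimes\mathbb C$. The block consists of fields on $E$ that commute with $S$, and we put its contribution into $R^{(j)}$.

Taking real parts at each step gives real $P$ and $R$, with $R$ normal and of the stated form.

*The actual solution.* Only finitely many ideals occur in (8), and they do not depend on $N$ or $f$. Suppose they are all generated by monomials of degree at most $N_0$. Take $M$ from Lemma 8, and put $N=N_0+2M$ and $r=N+k+1$.

Apply Lemma 7 to $R$ and $\mathcal N$, and substitute $T_n=\tau_n(x)$ in $P$. The result is a $C^s$ map $K_0(x)=x+o(|x|)$. Since $\partial_R\tau_n=1$, the same substitution turns $(\partial_T+\partial_R)P$ into $\partial_RK_0$. This holds on $O^*$, and by continuity on $O$.

The Taylor remainder of $X$ is a sum of monomials of degree $N+1$ with $C^k$ coefficients. Hence $\partial_RK_0-X\circ K_0$ is a finite sum of $C^s$ functions multiplied by expressions (8) with $\deg p>N$, evaluated at $T=\tau$.

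In each such term, write $p=p'p''$, where $p'$ is a generator of the ideal. Then $p'\tau_{n^1}\cdots\tau_{n^m}$ is $C^s$ by Lemma 7. The monomial $p''$ has degree greater than $2M$, so it contains $M$ stable factors or $M$ unstable factors. After taking real parts, Lemma 8 applies and gives $K$. ∎

The $E$-component of $K$ is a local $C^s$ diffeomorphism, so the image of $K$ is a $C^s$ SSM. This proves Theorem 1(a). If $Y=0$ and $s<s_L$, then $R=A$. This proves the existence part of Theorem 2.

**Proof of Theorem 1(b).** Run the formal construction to all orders with $\mathcal N=\emptyset$. Since there is no external resonance, every block with $\nu=\mu$ can be put into $R$.

Borel's lemma gives smooth $K_0$ and $R$ with these Taylor series. After subtracting the flat terms $R^-(0,x^+)$ and $R^+(x^-,0)$, the field $R$ is tangent to $E^\pm$. The error $e=\partial_RK_0-X\circ K_0$ is flat at $0$.

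Let $\psi$ be smooth on $E\setminus0$ and homogeneous of degree $0$, equal to $0$ near $E^+\setminus0$ and to $1$ near $E^-\setminus0$. Lemma 8 applies with $e^-=\psi e$ and $e^+=(1-\psi)e$. ∎

## 5. Optimality

**Proposition 9.** Let $n\ne0$ and $\mu\in\Lambda(n)$. There is $g\in\mathcal P_n$ with the following property. Suppose that, near $0$,
$$\partial_Ah-\mu h=g\,w,\tag{9}$$
where $h$ and $w$ are complex-valued, $h\in C^s$, and $w$ is Hölder continuous with $w(0)\ne0$. Then $s\le\sigma(n)$.

*Proof.* Suppose that $\sigma(n)<s_1<s$. We turn (9) into a conservation law on the faces of $Q$ with nonzero total source. We then use Lemma 6 to show that no flux can escape to infinity.

*Step 1: averaging over boxes.* Write $\mu=\sum\mu_i$, where $\mu_i=p_i\lambda_i+q_i\bar\lambda_i$ and $p_i+q_i=n_i$. Choose a nonzero linear functional $\ell_i$ on the complex homogeneous polynomials of degree $n_i$ on $E_i$, with $\ell_i\circ\partial_{A_i}=\mu_i\ell_i$. Extend it by zero to the other degrees. Put $\ell=\bigotimes\ell_i$, and choose a real $g\in\mathcal P_n$ with $\ell(g)\ne0$. This choice does not depend on $s$, $h$ or $w$.

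Fix an integer $N\ge\max(s,|n|_1)$. Choose a complex-valued $\psi_i\in C_c^\infty(E_i)$, with small support, such that $\int p\,\psi_i=\ell_i(p)$ whenever $\deg p\le N$. For $t\ge0$, define
$$\ell_{i,t}(u)=e^{t\mu_i/\alpha_i}\int u\big(e^{-tA_i/\alpha_i}\xi\big)\,\psi_i(\xi)\,d\xi .$$
On polynomials of degree at most $N$ this equals $\ell_i$. So the $t$-derivative $\dot\ell_{i,t}$ annihilates these polynomials.

A change of variables shows that every $t$-derivative of $\ell_{i,t}$ has the same form, with another test function in place of $\psi_i$. Also $\operatorname{Re}\mu_i/\alpha_i=n_i$. So, for each $\varepsilon>0$, both $\ell_{i,t}$ and $\dot\ell_{i,t}$ are measures of mass at most $Ce^{n_it}$, supported in $|x_i|\le Ce^{-(1-\varepsilon)t}$.

For $b\in Q$, put
$$\ell_b=\bigotimes_i\ell_{i,b_i},\qquad F(b)=\ell_b(h),\qquad G(b)=\ell_b(gw).$$
The functions $F$ and $G$ are smooth on $Q$, and (9) gives
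$$\partial_\alpha F=-G.\tag{10}$$

*Step 2: estimates.* Write $\partial^I=\prod_{i\in I}\partial/\partial b_i$. Let $I\ne\emptyset$ and $b\in Q_I$, and choose $i\in I$ with $b_i=|b|$.

The measure $\partial^I\ell_b$ contains the factor $\dot\ell_{i,b_i}$. We may therefore subtract from $h$ its Taylor polynomial in $x_i$ at $x_i=0$, leaving a remainder $O(|x_i|^s)$. Likewise we may subtract $g\cdot(w|_{x_i=0})$ from $gw$. If $\beta$ is the Hölder exponent of $w$, we obtain
$$|\partial^IF(b)|\le Ce^{\langle n,b\rangle-(1-\varepsilon)s|b|},\qquad|\partial^IG(b)|\le Ce^{\varepsilon\langle n,b\rangle-(1-\varepsilon)\beta|b|}.$$

Fix $\varepsilon$ so small that $(1-\varepsilon)s>s_1$ and $\varepsilon|n|_1<(1-\varepsilon)\beta$. Put
$$\omega(b)=\langle n,b\rangle-s_1|b| .$$
Then $\partial^IF$ is integrable on $Q_I\cap\{\omega\le2\}$, and $\partial^IG$ is integrable on $Q_I$.

The same mass and support bounds, applied to $g\cdot(w-w(0))$, show that $G(t,\dots,t)\to\ell(g)w(0)$ as $t\to\infty$. The fundamental theorem of calculus on the cube $[0,t]^d$ therefore gives
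$$\sum_I\int_{Q_I}\partial^IG=\ell(g)\,w(0)\ne0.\tag{11}$$
Here and below, $\int_{Q_\emptyset}$ means evaluation at $0$.

*Step 3: the conservation law.* Let $\chi$ be a bounded Borel function on $Q$ with bounded support. Assume that, for each $I\neq\emptyset$, it is uniformly Lipschitz along the closed segments in $Q_I$ parallel to $\alpha_I$. Integrating along these segments and using Fubini's theorem gives
$$\int_{Q_I}\partial_{\alpha_I}(\chi\,\partial^IF)=-\sum_{i\in I}\alpha_i\int_{Q_{I\setminus i}}\chi\,\partial^IF .$$
By (10), $\partial_{\alpha_I}\partial^IF=-\partial^IG-\sum_{j\notin I}\alpha_j\partial^{I\cup j}F$. Thus
$$\int_{Q_I}\partial^IF\;\partial_{\alpha_I}\chi=\int_{Q_I}\chi\,\partial^IG+\sum_{j\notin I}\alpha_j\int_{Q_I}\chi\,\partial^{I\cup j}F-\sum_{i\in I}\alpha_i\int_{Q_{I\setminus i}}\chi\,\partial^IF .$$
By (10), this also holds for $I=\emptyset$, with left side $0$. When we sum over $I$, the last two sums cancel:
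$$\sum_{I\ne\emptyset}\int_{Q_I}\partial^IF\;\partial_{\alpha_I}\chi=\sum_I\int_{Q_I}\chi\,\partial^IG.\tag{12}$$

*Step 4: test functions.* For $b\in\Omega_{s_1}$, let $\Delta(b)$ be the supremum of $|y^+|$ over all points $y$ joined to $b$ by a chain in $\Omega_{s_1}$. Clearly $\Delta(b)\ge|b^+|$. Moreover:

* $\Delta$ is finite, by Lemma 6 and $s_1>\sigma(n)$.
* $\Delta$ is lower semicontinuous, and hence Borel, by Lemma 5 with $w=w'$.
* $\Delta$ is constant on the intersection of $Q_I\cap\Omega_{s_1}$ with any line parallel to $\alpha_I$. This follows from (C2), because $Q\cap\Omega_{s_1}=\{b\in Q:\omega>0\}$ is convex.

Let $\zeta:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $m\ge1$, define on $Q$
$$\chi_m=\big(1-\zeta(\omega)\big)\,\zeta(\Delta/m)+\zeta(\omega)\,\zeta(|b|/m),$$
where the first term is $0$ outside $\Omega_{s_1}$. Then $0\le\chi_m\le1$, the support of $\chi_m$ lies in $|b|\le2m$, and $\chi_m\to1$ pointwise.

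Along each segment in $Q_I$ parallel to $\alpha_I$, the factor $\zeta(\Delta/m)$ can be replaced by a constant. So $\chi_m$ is Lipschitz there, and almost everywhere on the segment
$$\partial_{\alpha_I}\chi_m=\big(\zeta(|b|/m)-\zeta(\Delta/m)\big)\,\partial_{\alpha_I}(\zeta\circ\omega)+\zeta(\omega)\,O(1/m).$$
This derivative is bounded uniformly in $m$, vanishes where $\omega>2$, and tends to $0$ pointwise.

Insert $\chi_m$ in (12) and apply dominated convergence, using Step 2. The left side tends to $0$. The right side tends to the nonzero number (11). This is a contradiction. ∎

**Proof of Theorem 1(c).** Choose an eigenvalue $\mu\in\Lambda(n)$ of $B$. Choose a complex linear functional $\pi$ on $Y$ with $\pi B=\mu\pi$, and a vector $v\in Y$ with $\pi(v)\ne0$. Let $f(x,y)=g(x)v$, with $g$ from Proposition 9. If the graph of $h$ is a $C^s$ SSM, then
$$\partial_A(\pi h)-\mu\,\pi h=g\,\pi(v).$$
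Hence $s\le\sigma(n)$. ∎

**End of the proof of Theorem 2.** Let $n$ be a resonance with $\sigma(n)<s$. In particular $s>1$. Choose $\mu,\pi,v,g$ as above, with $A$ in place of $B$, and let $f=gv$.

Suppose that $\Psi$ is a local $C^s$ diffeomorphism fixing $0$, with $\partial_X\Psi=A\Psi$. Then $D\Psi(0)$ commutes with $A$, so we may assume that it is the identity. The function $h=\pi\Psi$ satisfies (9) with $w=-Dh\cdot v$. This $w$ is Hölder continuous, and $w(0)=-\pi(v)\ne0$. This contradicts Proposition 9. ∎

## 6. Two examples

**The classical exponent is not sharp for mixed modes.** Let $1,a,\beta$ be rationally independent, with $0<\beta<a-1$, and let $m\ge1$ be an integer. Consider
$$\dot x_1=-x_1,\qquad\dot x_2=-ax_2,\qquad\dot x_3=\beta x_3,\qquad\dot y=m(\beta-1-a)\,y+(x_1x_2x_3)^m,$$
with $E=\{y=0\}$. The only external resonance is $n=(m,m,m)$, and $\sigma_0(n)=m(1+1/a)$.

We apply Proposition 4(c). A chord from $\{b_3=0\}$ to $\{b_1=0\}$ starts at a point with $b_2\ge ab_1$, where $\rho\le\sigma_0(n)$. Up to scale, every other nondegenerate chord has ends
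$$p=(at,a,0),\qquad q=(at-1,0,\beta),\qquad t\geq 1/a.$$
With $t'=(at-1)/\beta$, we have
$$\rho(p)=m\big(1+\min(t,1/t)\big),\qquad\rho(q)=m\big(1+\min(t',1/t')\big).$$
The smaller of these is largest when $tt'=1$, which occurs at some $t\in(1/a,1)$. Therefore
$$s_E=m\Big(1+\frac{1+\sqrt{1+4a\beta}}{2a}\Big).$$
This system has $C^s$ SSMs for $1<s<s_E$ and none for $s>s_E$. For large $a$ and $\beta$ close to $a-1$, the ratio $s_E/\sigma_0(n)$ is close to $2$.

**Smooth mixed-mode SSMs are not unique.** Theorem 1(iii) of [1] asserts that the $C^\infty$ SSM is unique. Consider
$$\dot x_1=-x_1,\qquad\dot x_2=\beta x_2,\qquad\dot y=\mu y,$$
with $\beta>0$ and $1,\beta,\mu$ rationally independent. All hypotheses of [1] hold. The function $|x_1|^\beta|x_2|$ is a first integral, so for every real $c$ the graph
$$y=c\,|x_1|^{-\mu}\exp\big(-|x_1|^{-\beta}|x_2|^{-1}\big),$$
extended by $0$ on the axes, is a $C^\infty$ SSM over $\{y=0\}$. Thus no uniqueness statement can be added to Theorem 1 in this generality.

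## References

1. G. Haller, B. Kaszás, A. Liu, J. Axås, *Nonlinear model reduction to fractional and mixed-mode spectral submanifolds*, Chaos 33 (2023); arXiv:2305.15796.
2. S. Sternberg, *On the structure of local homeomorphisms of Euclidean n-space, II*, Amer. J. Math. 80 (1958).
3. K.-T. Chen, *Equivalence and decomposition of vector fields about an elementary critical point*, Amer. J. Math. 85 (1963).
4. R. de la Llave, *Invariant manifolds associated to nonresonant spectral subspaces*, J. Stat. Phys. 87 (1997), 211–249.
5. X. Cabré, E. Fontich, R. de la Llave, *The parameterization method for invariant manifolds I*, Indiana Univ. Math. J. 52 (2003).
6. A. J. Homburg, *Invariant manifolds near hyperbolic fixed points*, J. Difference Equ. Appl. 12 (2006).
7. F. Kogelbauer, R. de la Llave, *Existence and regularity of stable resonant spectral submanifolds and linearization maps*, arXiv:2609.18236 (2026).
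8. V. S. Samovol, *Linearization of a system of differential equations in the neighborhood of a singular point*, Dokl. Akad. Nauk SSSR 206 (1972), 545–548.
9. V. S. Samovol, *A necessary and sufficient condition of smooth linearization of autonomous planar systems in a neighborhood of a critical point*, Math. Notes 46 (1989), 543–550.
10. V. S. Samovol, *Test for $C^1$-smooth linearization of an autonomous system in a neighborhood of a nondegenerate singular point*, Math. Notes 49 (1991), 288–292.
11. V. S. Samovol, *Obstacles to local smooth linearization of systems of ordinary differential equations*, Math. Notes 57 (1995), 662–664.
12. I. U. Bronstein, A. Ya. Kopanskii, *Smooth Invariant Manifolds and Normal Forms*, World Scientific, 1994.
13. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
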